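\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\T{\mathrm{T}}
\def\Ric{\mathrm{Ric}}
\def\Hess{\mathrm{Hess}}
\def\di{\mathrm{d}}

\begin{document}

\title[Einstein metrics on conformal products: a short proof]
{Einstein metrics on conformal products:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moroianu and Pilca on Einstein metrics
on compact conformal products. It shows directly that these metrics are warped
products, and it needs compactness only when the second factor is
one-dimensional.
\end{abstract}
\maketitle

\section{Introduction}

Two Riemannian manifolds $(M_1,g_1)$ and $(M_2,g_2)$ give rise to many metrics
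on $M_1\times M_2$ for which the factors are orthogonal and keep their conformal
classes, namely all those of the form
$$g=e^{2f_1}g_1+e^{2f_2}g_2,\qquad f_1,f_2\in C^\infty(M_1\times M_2).$$
The conformal class of such a metric is called a conformal product structure.
Belgun and Moroianu \cite{bm} showed that it has a unique Weyl connection for
which both factors are parallel, and that every Weyl connection with reducible
holonomy is locally of this kind. In general, this conformal class contains no
Riemannian product of metrics on $M_1$ and $M_2$.

One may ask whether it must contain one when $g$ is Einstein. For twisted
products ($f_1=0$) with $\dim M_2\ge2$, and for doubly warped products
($f_1\in C^\infty(M_2)$, $f_2\in C^\infty(M_1)$), the vanishing of the mixed
Ricci curvature already forces $g$ to be a warped product, see \cite{fgku} and
\cite{cl}. Moroianu and Pilca treated the harder situation where
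$f_1\in C^\infty(M_2)$ and $f_2$ is arbitrary. In invariant terms, their result
reads as follows.

\begin{thm}[{\cite[Thm.~1.1]{mp1}}]\label{mainthm}
Let $c$ be a conformal product structure on the product $M=M_1\times M_2$ of
compact conformal manifolds $(M_1,c_1)$ and $(M_2,c_2)$, with $\dim M\ge3$, and
let $\nabla$ be its adapted Weyl connection. Suppose that $g\in c$ is Einstein,
and that the Lee form of $\nabla$ with respect to $g$, restricted to $\T M_2$,
is $\nabla$-parallel along $\T M_1$. Then $c=[h_1+h_2]$ for some metrics
$h_i\in c_i$.
\end{thm}

The proof in \cite{mp1} analyses the Einstein equation mainly along $\T M_1$,
with a separate argument for each of three ranges of the dimensions
$n_i=\dim M_i$. For $n_1=1$ it passes through a differential equation of order
five for $f_2$. The extension to compact manifolds which are only locally
products \cite{mp2} retains the argument for $n_1,n_2\ge2$. It treats the other
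two cases by Myers' theorem, the Bochner formula and the maximum principle, and
it also relies on \cite[Thm.~4.5]{bfm}. For $n_1=n_2=2$, Lee \cite{lee} has
removed the assumption on the Lee form, using several global structure theorems.

The present note proves Theorem~\ref{mainthm} from textbook formulas alone. The
idea is to integrate the mixed Einstein equation, and then to use the equation
along $\T M_2$. For $n_2\ge2$ the integration gives $f_2(x,y)=\alpha(x)w(y)$.
Unless $f_1$ is constant, one off-diagonal entry of the Ricci tensor is then a
non-constant polynomial in $\alpha(x)$, of degree at most two. This entry
vanishes, so $\alpha$ is constant. The argument is the same for all $n_1\ge1$
and does not use compactness. The case $n_2=1$ reduces to the fact that a
positive eigenfunction of the Laplacian on a compact manifold is constant. In
both cases we find that $g$ is a warped product, which in \cite{mp1} is deduced
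afterwards from the work of K\"uhnel and Rademacher \cite{kr}.

The reduction to $f_1\in C^\infty(M_2)$ and the use of the mixed Ricci equation
follow \cite{mp1}, and our treatment of $n_2=1$ is a shortened form of Case~2
in the proof of \cite[Lemma~3.2]{mp1}. The new step is the polynomial argument,
which replaces both Case~1 and Case~3 of that proof.

\section{Preliminaries}

\subsection{Weyl connections and conformal products}
All manifolds are connected, of positive dimension and without boundary. A
\emph{Weyl connection} on a conformal manifold $(M,c)$ is a torsion-free
connection $\nabla$ such that, for $g\in c$, one has
$\nabla g=-2\theta\otimes g$ for some $1$-form $\theta$, the \emph{Lee form}
with respect to $g$. The Levi-Civita connection of $g$ is written $\nabla^g$.

A \emph{conformal product structure} on the product of $(M_1,c_1)$ and
$(M_2,c_2)$ is a conformal class whose metrics have the form
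$e^{2f_1}g_1+e^{2f_2}g_2$, with $g_i\in c_i$ and
$f_i\in C^\infty(M_1\times M_2)$. Its \emph{adapted} Weyl connection is the one
which preserves $\T M_1$ and $\T M_2$.

\subsection{Differential operators on products}
Let $M=M_1\times M_2$ and $n=n_1+n_2$. Throughout, $X$ is a vector field on
$M_1$ and $Y,Z$ are vector fields on $M_2$. They are lifted to $M$, so that
$[X,Y]=0$. We call $M_1\times\{y\}$ an $M_1$-slice and $\{x\}\times M_2$ an
$M_2$-slice. The symbols $\di_1$, $\Hess^{g_1}$ and
$\Delta_1=-\mathrm{tr}_{g_1}\Hess^{g_1}$ denote the differential, the Hessian
and the Laplacian along the $M_1$-slices, for a given metric $g_1$ on $M_1$.

\begin{lemma}\label{slice}
Let $\varphi\in C^\infty(M)$ satisfy $X(Y(\varphi))=0$ for all $X,Y$. If
$\varphi$ vanishes on one $M_i$-slice, then it is constant on every $M_i$-slice.
\end{lemma}

\begin{proof}
Say $i=1$. Since $Y(X(\varphi))=0$, the function $X(\varphi)$ is constant on the
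$M_2$-slices. It vanishes on one $M_1$-slice, hence everywhere.
\end{proof}

\subsection{Curvature of conformal product metrics}
We use the conventions $R_{U,V}=[\nabla^g_U,\nabla^g_V]-\nabla^g_{[U,V]}$ and
$R(U,V,W,W')=g(R_{U,V}W,W')$, and two standard pairs of formulas.

First, let $N^m$ be a totally umbilical submanifold of $(M,g)$, with induced
metric $h$, second fundamental form $h\otimes H$ and orthonormal frame
$\{e_i\}$. For $U,V$ tangent and $\nu$ normal to $N$, the traces of the Gauss
and Codazzi equations \cite[Thm.~1.72]{besse} are
\begin{align}
\textstyle\sum_i R(U,e_i,e_i,V)&=\Ric^h(U,V)-(m-1)|H|^2h(U,V),\label{gauss}\\
\textstyle\sum_i R(U,e_i,e_i,\nu)&=(m-1)\,g(\nabla^g_UH,\nu).\label{codazzi}
\end{align}

Second, let $h=e^{2\varphi}g_2$ and $u\in C^\infty(M_2)$. For \emph{orthogonal}
vectors $Y,Z$, the conformal change formulas \cite[Thm.~1.159]{besse} give
\begin{align}
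\Ric^h(Y,Z)&=\Ric^{g_2}(Y,Z)
-(n_2-2)\big[\Hess^{g_2}(\varphi)(Y,Z)-Y(\varphi)Z(\varphi)\big],
\label{confric}\\
\Hess^h(u)(Y,Z)&=\Hess^{g_2}(u)(Y,Z)-Y(\varphi)Z(u)-Z(\varphi)Y(u).
\label{confhess}
\end{align}

Only the following two components of the Ricci tensor will be needed. They are
special cases of the formulas in \cite[\S2.4]{mp1} (up to a misprinted sign in
the mixed component there), and we derive them directly.

\begin{lemma}\label{ricci}
Let $g=e^{2f_1}g_1+e^{2f_2}g_2$ with $f_1\in C^\infty(M_2)$, and let
$h=e^{2f_2(x,\cdot)}g_2$ be the metric induced on the slice $\{x\}\times M_2$.
Along this slice,
\begin{align}
\Ric^g(X,Y)&=(n-2)X(f_2)Y(f_1)-(n_2-1)X(Y(f_2)),\label{ric12}\\
\Ric^g(Y,Z)&=\Ric^h(Y,Z)-n_1\big[\Hess^h(f_1)(Y,Z)+Y(f_1)Z(f_1)\big]
\label{ric22}\\
&\qquad+e^{-2f_1}\big(\Delta_1f_2-n_2|\di_1f_2|^2_{g_1}\big)\,g(Y,Z).\notag
\end{align}
\end{lemma}

\begin{proof}
The Koszul formula gives
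\begin{equation}\label{lc}
\nabla^g_XY=\nabla^g_YX=Y(f_1)X+X(f_2)Y.
\end{equation}
Hence the $M_i$-slices are totally umbilical, and their mean curvature vectors
$H_i$ are determined by $g(H_1,Y)=-Y(f_1)$ and $g(H_2,X)=-X(f_2)$. Since
$X(Y(f_1))=0$, differentiating these two relations and using \eqref{lc} yields
$$g(\nabla^g_XH_1,Y)=X(f_2)Y(f_1),\qquad
g(\nabla^g_YH_2,X)=X(f_2)Y(f_1)-X(Y(f_2)).$$
By \eqref{codazzi}, $\Ric^g(X,Y)$ is $n_1-1$ times the first expression plus
$n_2-1$ times the second. This is \eqref{ric12}.

Each $M_1$-slice carries a constant multiple of $g_1$, so
$\nabla^g_XX=\nabla^{g_1}_XX+|X|_g^2H_1$. Moreover $-H_1$ is the gradient of
$f_1$ for $h$, and $Y(|X|_g^2)=2Y(f_1)|X|_g^2$. Using \eqref{lc} we get
\begin{align*}
g(\nabla^g_Y\nabla^g_XX,Z)&=(\nabla^{g_1}_XX)(f_2)\,g(Y,Z)
-|X|_g^2\big[\Hess^h(f_1)(Y,Z)+2Y(f_1)Z(f_1)\big],\\
g(\nabla^g_X\nabla^g_YX,Z)&=\big[X(X(f_2))+X(f_2)^2\big]\,g(Y,Z)
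-|X|_g^2\,Y(f_1)Z(f_1).
\end{align*}
The difference of these two lines is
\begin{align*}
R(Y,X,X,Z)=&-|X|_g^2\big[\Hess^h(f_1)(Y,Z)+Y(f_1)Z(f_1)\big]\\
&-\big[\Hess^{g_1}(f_2)(X,X)+X(f_2)^2\big]\,g(Y,Z).
\end{align*}
Take the $g$-trace in $X$ over $\T M_1$, and add the trace over $\T M_2$, which
is given by \eqref{gauss} with $|H_2|^2=e^{-2f_1}|\di_1f_2|_{g_1}^2$. The sum is
\eqref{ric22}.
\end{proof}

\section{Main Result}

We first express the assumption on the Lee form in terms of $f_1$, as in
\cite[Lemma~3.1]{mp1}, and normalize the metric at a fixed point
$(x_0,y_0)\in M$.

\begin{lemma}\label{normal}
Under the assumption on the Lee form in Theorem~\ref{mainthm}, there are metrics
$g_i\in c_i$ such that
\begin{equation}\label{form}
g=e^{2f_1}g_1+e^{2f_2}g_2,\qquad f_1\in C^\infty(M_2),\qquad
f_1(y_0)=0,\qquad f_2(x_0,\cdot)=0.
\end{equation}
\end{lemma}

\begin{proof}
Take for $g_1$ and $g_2$ the metrics induced by $g$ on the two slices through
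$(x_0,y_0)$, so that $f_1(\cdot,y_0)=0$ and $f_2(x_0,\cdot)=0$. The vector field
$\nabla_XY=\nabla_YX$ is tangent to both factors, and is therefore zero. Thus
$$-2\theta(Y)\,g(X,X)=(\nabla_Yg)(X,X)=Y(g(X,X))=2Y(f_1)\,g(X,X),$$
that is, $\theta(Y)=-Y(f_1)$. The assumption now reads
$0=(\nabla_X\theta)(Y)=-X(Y(f_1))$, and Lemma~\ref{slice} shows that
$f_1\in C^\infty(M_2)$.
\end{proof}

The theorem will follow at once from the next statement.

\begin{lemma}\label{key}
Let $g$ be an Einstein metric of the form \eqref{form}, with $n\ge3$. If
$n_2=1$, assume that $M_1$ is compact. Then either $f_2=0$, or $f_1=0$ and
$f_2\in C^\infty(M_1)$.
\end{lemma}

\begin{proof}
Write $\Ric^g=\lambda g$. By \eqref{ric12},
\begin{equation}\label{mixed}
(n_2-1)\,X(Y(f_2))=(n-2)\,X(f_2)Y(f_1).
\end{equation}

{\bf Case 1: $n_2\ge2$.} Put $k:=\frac{n-2}{n_2-1}>0$ and
$w:=e^{kf_1}\in C^\infty(M_2)$. Equation \eqref{mixed} says that
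$X(Y(f_2/w))=0$. As $f_2/w$ vanishes on $\{x_0\}\times M_2$, Lemma~\ref{slice}
gives
$$f_2(x,y)=\alpha(x)\,w(y),\qquad \alpha\in C^\infty(M_1),\quad\alpha(x_0)=0.$$
If $\alpha=0$, then $f_2=0$. Otherwise the image of $\alpha$ is an interval $I$
of positive length, and we claim that $\di f_1=0$.

Suppose that $\di f_1\ne0$ at some point $y\in M_2$. Since $n_2\ge2$, there are
$g_2$-orthogonal vectors $Y,Z\in\T_yM_2$ with $Y(f_1)=Z(f_1)=1$: take them at
an angle of $\pi/4$ on either side of the gradient of $f_1$, and rescale. Then
$Y(w)=Z(w)=kw$. At every point $(x,y)$ we have $g(Y,Z)=0$, hence
$\Ric^g(Y,Z)=0$. The metric on the slice through this point is $h=e^{2tw}g_2$,
where $t=\alpha(x)$. Inserting \eqref{confric} and \eqref{confhess} with
$\varphi=tw$ into \eqref{ric22}, we obtain for every $t\in I$
$$(n_2-2)k^2w^2\,t^2+\big[2n_1kw-(n_2-2)\Hess^{g_2}(w)(Y,Z)\big]\,t+C=0.$$
Here $C=\Ric^{g_2}(Y,Z)-n_1\Hess^{g_2}(f_1)(Y,Z)-n_1$, and the three
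coefficients are evaluated at $y$, so they do not depend on $t$. They must
therefore vanish. The first one gives $n_2=2$, and the second one then gives
$2n_1kw=0$, which is absurd. Hence $f_1$ is constant, so $f_1=0$, $w=1$ and
$f_2=\alpha$.

\smallskip
{\bf Case 2: $n_2=1$.} Let $V\subset M_2$ be the open set of points $y$ for
which $f_2(\cdot,y)$ is non-constant. The left-hand side of \eqref{mixed} is
zero and $n\ge3$, so $\di f_1=0$ on $V$. Consequently $\Hess^h(f_1)=0$ on $V$
too. Since $\Ric^h=0$ in dimension one, Equation \eqref{ric22} becomes, on
$M_1\times V$,
$$\lambda e^{2f_1}=\Delta_1f_2-|\di_1f_2|_{g_1}^2=e^{-f_2}\Delta_1e^{f_2}.$$
Thus, for $y\in V$, the positive function $e^{f_2(\cdot,y)}$ is an eigenfunction
of the Laplacian of the compact manifold $(M_1,g_1)$. Integrating over $M_1$
shows that the eigenvalue is zero, so this function is constant, contrary to the
definition of $V$. Hence $V$ is empty, and $f_2=0$ by \eqref{form}.
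\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Lemmas \ref{normal} and \ref{key}, $g$ is one of the warped products
$$e^{2f_1}g_1+g_2\quad\text{with }f_1\in C^\infty(M_2),\qquad\qquad
g_1+e^{2f_2}g_2\quad\text{with }f_2\in C^\infty(M_1).$$
We take $(h_1,h_2)=(g_1,e^{-2f_1}g_2)$ in the first case, and
$(h_1,h_2)=(e^{-2f_2}g_1,g_2)$ in the second.
\end{proof}

\begin{remark}
The proof never uses the compactness of $M_2$, and it uses that of $M_1$ only
when $n_2=1$. There it cannot be omitted. Indeed, on $(-1,1)^{n-1}\times S^1$
the metric
$$g=\di x_1^2+\dots+\di x_{n-1}^2+(1+x_1\sin y)^2\,\di y^2$$
is flat and has $f_1=0$. But $f_2=\log(1+x_1\sin y)$ is not the sum of a
function of $x$ and a function of $y$, so $[g]$ is not of the form $[h_1+h_2]$.
\end{remark}

\end{document}
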